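\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Kb{\mathcal K}
\def\CRS{\mathcal R}
\def\Conf{\operatorname{Conf}}
\def\Mod{\operatorname{Mod}}
\def\Int{\operatorname{int}}

\begin{document}

\title{Roots and virtual conjugacy in surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact connected surface and let $n\ge2$.
We show that roots in the braid group $B_n(\Sigma)$ are unique up to
conjugacy if and only if $\Sigma$ is orientable and is not the sphere.
The case of the disk is Makanin's conjecture, proved by Gonz\'alez-Meneses.

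The positive part follows from a theorem on homomorphisms from an arbitrary
group $\Gamma$. For such a surface, suppose that two homomorphisms
$\Gamma\to B_n(\Sigma)$ become conjugate on a subgroup of finite index.
We prove that they are conjugate if the index is odd, and that they are
conjugate for any index if no finite index subgroup of $\Gamma$ maps onto
the Klein bottle group. Both conditions are sharp when $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected surface, possibly with boundary, and let
$\Conf_n(\Sigma)$ be the space of $n$-element subsets of its interior.
The \emph{surface braid group} $B_n(\Sigma)$ is the fundamental group of
$\Conf_n(\Sigma)$. When $\Sigma$ is a disk it is Artin's group $B_n$, with
generators $\sigma_1,\ldots,\sigma_{n-1}$. Roots in a group are
\emph{unique up to conjugacy} if any two elements $\alpha,\beta$ with
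$\alpha^k=\beta^k$ for some $k\ne0$ are conjugate.

We determine which surface braid groups have this property.

\begin{theorem}\label{thm:roots}
Let $n\ge2$. Roots in $B_n(\Sigma)$ are unique up to conjugacy if and only if
$\Sigma$ is orientable and is not the sphere.
\end{theorem}

The problem goes back to Makanin, who posed it for the disk.
For planar surfaces it is settled by the next two theorems.

\begin{theorem}[Gonz\'alez-Meneses \cite{Gon03}]
Roots in $B_n$ are unique up to conjugacy.
\end{theorem}

\begin{theorem}[E.-K.~Lee and S.-J.~Lee \cite{LL10}]\label{thm:LL}
If two $k$-th roots of an element of $B_n$ fix each point of a set $P$ of
punctures, then they are conjugate by a braid which fixes each point of $P$
and whose strands over $P$ form a trivial braid.
\end{theorem}

The conjugating braids allowed in Theorem~\ref{thm:LL} form the braid group
of a disk with $|P|$ holes. In higher genus, the answer cannot be read off
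from the mapping class group that contains $B_n(\Sigma)$. Bonatti and Paris
showed that square roots in that group are not unique up to conjugacy in
genus at least two, even when the boundary is nonempty
\cite[Corollary 4.3]{BP09}. They also proved that, for nonempty boundary,
pseudo-Anosov elements have unique roots \cite[Theorem 4.5]{BP09}.
Pure braid groups of orientable surfaces other than the sphere are
bi-orderable \cite{Gon02}, so they have unique roots. Kotorii, Mahmoudi,
Matsumoto and Yoshida \cite{KMMY25} proved a related statement for links:
two links in the solid torus, the thickened torus or the $3$-torus are
isotopic if their lifts to a finite cover are. This applies to closed braids
over the disk, the annulus and the torus. We know of no earlier solution of
the problem for surface braid groups of arbitrary genus.

The equation $\alpha^k=\beta^k$ says that two homomorphisms from $\Z$ agree
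on $k\Z$. Our main theorem replaces $\Z$ by an arbitrary group.

\begin{definition}
Let $\Kb=\langle x,y\mid yxy^{-1}=x^{-1}\rangle$ be the Klein bottle group.
\begin{itemize}
\item A group is \emph{Klein-free} if none of its finite index subgroups
maps onto $\Kb$. For example, nilpotent groups are Klein-free.
\item A pair $(\Gamma,\Lambda)$, consisting of a group and a subgroup of
finite index, is \emph{admissible} if $[\Gamma:\Lambda]$ is odd or $\Gamma$
is Klein-free. The subgroup need not be normal.
\item Homomorphisms $\varphi,\psi\colon\Gamma\to G$ are \emph{conjugate} if
there is $a\in G$ with $\psi(g)=a\varphi(g)a^{-1}$ for all $g\in\Gamma$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be orientable and not the sphere, and let $(\Gamma,\Lambda)$ be
admissible. If two homomorphisms $\Gamma\to B_n(\Sigma)$ have conjugate
restrictions to $\Lambda$, then they are conjugate.
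\end{theorem}

The pair $(\Z,k\Z)$ gives the positive half of Theorem~\ref{thm:roots}.
For non-cyclic $\Gamma$, Theorem~\ref{thm:main} appears to be new even for
the disk. Its odd index case is analogous to Springer's theorem that quadratic
forms which become isometric over an odd degree field extension are isometric.

Here are two other special cases, with $\Sigma$ as in
Theorem~\ref{thm:main}. The first is the case $\Gamma=\Z^d$, and the second
uses the asphericity of $\Conf_n(\Sigma)$ \cite{FN62}.

\begin{corollary}
Let $(\alpha_1,\ldots,\alpha_d)$ and $(\beta_1,\ldots,\beta_d)$ be two tuples
of pairwise commuting elements of $B_n(\Sigma)$. If
$\alpha_j^{k_j}=\beta_j^{k_j}$ with $k_j\ne0$ for all $j$, then a single
braid conjugates every $\alpha_j$ to $\beta_j$.
\end{corollary}

\begin{corollary}
Let $X'\to X$ be a covering of odd degree between connected CW complexes.
Two maps $X\to\Conf_n(\Sigma)$ which become homotopic on $X'$ are homotopic.
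\end{corollary}

The next example proves the negative half of Theorem~\ref{thm:roots}.

\begin{example}
Let $n\ge2$. On the sphere, rotating $n$ equally spaced points of the equator
through $2\pi/n$ gives a nontrivial braid of finite order. It is a root of
the identity which is not conjugate to the identity.

Suppose that $\Sigma$ is non-orientable. Take a small disk containing exactly
two base points, and let $\sigma$ be the half twist in it. Let $\alpha$ be
the braid which carries this disk once around a one-sided curve, avoiding the
other base points, and returns it by a reflection fixing its two base points.
Then $\alpha\sigma\alpha^{-1}=\sigma^{-1}$, so $(\sigma\alpha)^2=\alpha^2$.
The braid $\alpha$ is pure and $\sigma\alpha$ is not, so they are not
conjugate.
\end{example}

The admissibility hypothesis cannot be dropped.

\begin{example}\label{ex:klein}
Let $\Sigma$ be as in Theorem~\ref{thm:main} and let $n\ge3$. Embed $B_3$ in
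$B_n(\Sigma)$ by means of a disk $D$, and put $f=\sigma_1\sigma_2^{-1}$ and
$\Delta=\sigma_1\sigma_2\sigma_1$. As $\Delta f\Delta^{-1}=f^{-1}$, the
formulas
$$
\varphi(x)=\psi(x)=f,\qquad \varphi(y)=\Delta,\qquad \psi(y)=f\Delta
$$
define homomorphisms from $\Kb$. For every even $d>0$ they agree on the
subgroup $\langle x,y^d\rangle$ of index $d$.

Suppose that $a$ conjugates $\varphi$ to $\psi$. It commutes with $f$, so it
permutes the three base points of $D$, and after forgetting the other strands
we may assume $n=3$. If $\Sigma$ is not a disk, then $a$ preserves
$\partial D$, the canonical reduction system of $f$. By
Lemma~\ref{lem:tubes}(ii) below, we may therefore assume $a\in B_3$.
In the usual quotient $\mathrm{SL}_2(\Z)$ of $B_3$, the image of $f$ is
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose
centralizer consists of the elements $\pm f^j$. There we obtain
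$f\Delta=a\Delta a^{-1}=f^{2j}\Delta$, which is impossible.
\end{example}

Thus Theorem~\ref{thm:main} fails for every even index if $\Gamma$ is
unrestricted. Composing $\varphi$ and $\psi$ with a surjection onto $\Kb$,
we also see that the Klein bottle group is exactly the obstruction.

\begin{corollary}
Fix $n\ge3$ and $\Sigma$ as in Theorem~\ref{thm:main}. A group $\Gamma$ is
Klein-free if and only if, for all finite index subgroups
$\Lambda\le\Gamma'\le\Gamma$, homomorphisms $\Gamma'\to B_n(\Sigma)$ are
determined up to conjugacy by their restrictions to $\Lambda$.
\end{corollary}

\section{Preliminaries}

From now on $\Sigma$ is oriented and is not the sphere. We write
$B(\Sigma,Q)$ for the braid group based at a configuration $Q$, and we
compose braids as we compose maps. This group is torsion-free \cite{FN62}.
We assume that $Q$ is nonempty, and that $|Q|\ge2$ if $\Sigma$ is a disk,
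since otherwise the group is trivial. Then $S=\Int\Sigma\setminus Q$ has
negative Euler characteristic. All ends of $S$ are treated as punctures, and
$\Mod(S)$ denotes its mapping class group.

Every braid is traced on $Q$ by an isotopy $(h_t)$ of $\Int\Sigma$ with
$h_0=\mathrm{id}$ and $h_1(Q)=Q$. Taking the class of $h_1$ defines a
homomorphism $B(\Sigma,Q)\to\Mod(S)$. Its kernel $L$ consists of the braids
traced by loops of homeomorphisms, and has the following description
(see \cite[Section 9.1]{FM12} and \cite{Gra73}).

If $\chi(\Sigma)<0$, then $L$ is trivial. Otherwise we call $\Sigma$
\emph{flat}, and take it to be a round disk, a round annulus or $\R^2/\Z^2$.
In the first two cases let $v\in V=\R$ act by rotation through $2\pi v$, and
in the third let $V=\R^2$ act by translations. Let $V_\Z\subset V$ be the
integer lattice. If $v$ preserves $Q$, then the path $t\mapsto(tv)\cdot Q$,
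$0\le t\le1$, is a braid $\rho_Q(v)$. We have $L=\rho_Q(V_\Z)$, and $L$ is
central.

A braid is \emph{pseudo-Anosov} if its image in $\Mod(S)$ is. A subgroup of
$B(\Sigma,Q)$ is \emph{periodic} if its image in $\Mod(S)$ is finite.

\begin{lemma}\label{lem:cent}
The centralizer of a pseudo-Anosov braid $f$ is free abelian of finite rank,
and contains $\langle f\rangle L$ with finite index.
\end{lemma}

\begin{proof}
A pseudo-Anosov mapping class generates a finite index subgroup of its
centralizer \cite{McC82}. Hence the central subgroup $\langle f\rangle L$ has
finite index in the centralizer of $f$. By Schur's theorem the commutator
subgroup of this centralizer is finite, and so it is trivial.
\end{proof}

\subsection{Periodic subgroups}

Let $\Sigma$ be flat. There is a homomorphism $\tau\colon B(\Sigma,Q)\to V$,
compatible with changes of base point, such that $\tau(\rho_Q(v))=v$.
For the disk it is the exponent sum divided by $|Q|(|Q|-1)$. For the annulus
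it is the average number of turns made by the strands, and for the torus it
is their average displacement.

\begin{lemma}\label{lem:per}
Let $\varphi,\psi\colon\Gamma\to B(\Sigma,Q)$ have periodic images and
satisfy $\tau\varphi=\tau\psi$. Let $F$ be the image and $\Gamma_0$ the
kernel of the resulting homomorphism $\Gamma\to V/V_\Z$.
\begin{itemize}
\item[(i)] $F$ is finite, and $\varphi(g)=\psi(g)\in L$ for $g\in\Gamma_0$.
Thus $\varphi$ and $\psi$ define two actions of $F$ on $Q$. Each is free,
except possibly for one point fixed by all of $F$.
\item[(ii)] Every permutation of $Q$ which carries the first action to the
second is induced by a braid $b$ with $b\varphi b^{-1}=\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Nielsen realization \cite{Ker83}, a finite subgroup of $\Mod(S)$ is
realized by automorphisms of a complex structure of finite type on $S$.
Apply this to the image of $\varphi(\Gamma)$. Filling in $Q$ turns
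$\Int\Sigma$ into $\mathbb C$, $\mathbb C^*$ or an elliptic curve.
The automorphisms are isotopic to the identity of $\Int\Sigma$, so in a
suitable coordinate they are rotations or translations.

Hence an orientation-preserving homeomorphism $h$ of $\Int\Sigma$ conjugates
the group into $V/V_\Z$. We can take $h$ isotopic to the identity, by making
it preserve the ends of the annulus or by composing it with a linear map of
the torus. Use this isotopy to move the base point from $Q$ to $P=h(Q)$.
Now $\varphi(g)$ has the same mapping class as some $\rho_P(v)$. The two
differ by an element of $L$, so
$$
\varphi(g)=\rho_P(\tau\varphi(g))\qquad\text{for all }g\in\Gamma.
$$
The same holds for $\psi$, with another $F$-invariant configuration $P'$.
This proves (i), since $V/V_\Z$ acts freely on $\Sigma$ except at the center
of the disk.

(ii) The permutation gives an $F$-equivariant bijection $\pi\colon P\to P'$.
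Choose representatives $p_1,\ldots,p_s$ of the free orbits in $P$. Consider
the $s$-tuples of points of $\Int\Sigma$ which lie in distinct free
$F$-orbits. They form the complement of finitely many closed submanifolds of
codimension two in $(\Int\Sigma)^s$, hence a connected space. Join $(p_j)$ to
$(\pi p_j)$ in this space, and extend the motion equivariantly, leaving the
center fixed if it is a non-free point of $P$. This path of $F$-invariant
configurations induces $\pi$ and carries $\rho_P(\tau\varphi(g))$ to
$\rho_{P'}(\tau\varphi(g))$ for every $g$. Together with the two changes of
base point it gives $b$.
\end{proof}

\subsection{Reducible subgroups}

A \emph{multicurve} is a collection of disjoint, pairwise non-isotopic,
essential simple closed curves in $S$. Every subgroup $H$ of $\Mod(S)$ has a
\emph{canonical reduction system} $\CRS(H)$. This is a possibly empty
multicurve, defined up to isotopy, with the following properties
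\cite[Chapter 7]{Iva92}.
\begin{itemize}
\item[(R1)] $\CRS(H)$ is $H$-invariant, and does not change when $H$ is
replaced by a finite index subgroup.
\item[(R2)] Some finite index subgroup of $H$ preserves every component $Y$
of $S\setminus\CRS(H)$, and its image in each $\Mod(Y)$ is trivial or
contains a pseudo-Anosov element.
\end{itemize}
We use the same notation for subgroups of $B(\Sigma,Q)$.

The next two lemmas describe the stabilizers of two kinds of multicurves.
Both use a result of Paris and Rolfsen \cite[Section 2]{PR99}: if no
component of the complement of a connected subsurface $X\subset\Sigma$ is a
disk, then the braid groups of $X$ inject into those of $\Sigma$. If
$X_1,\ldots,X_r$ are disjoint subsurfaces of this kind which cover $Q$, then
forgetting the strands outside each $X_i$ in turn shows that
$$
K=K_1\times\cdots\times K_r,\qquad K_i=B(X_i,Q\cap X_i),
$$
is a subgroup of $B(\Sigma,Q)$.

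\begin{lemma}\label{lem:cut}
Let $C$ be a nonempty multicurve, no component of which is contractible in
$\Sigma$. Let $E\le B(\Sigma,Q)$ be its stabilizer, and let $X_1,\ldots,X_r$
be the components of the complement of a thin open neighborhood of $C$.
\begin{itemize}
\item[(i)] If $\Sigma$ is not the torus, then $E=K$.
\item[(ii)] If $\Sigma$ is the torus, number the annuli $X_i$ cyclically.
There is a homomorphism $s\colon E\to\Z$ with kernel $K$ such that
$eK_ie^{-1}=K_{i+s(e)}$, with indices modulo $r$. Moreover,
$s^{-1}(r\Z)=K\times\langle z\rangle$ for some $z\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $K\le E$. Trace $e\in E$ by an isotopy $(h_t)$ with $h_1(C)=C$.
On the torus, lift this isotopy to the infinite cyclic cover dual to $C$.
It shifts the lifted annuli by an integer $s(e)$, which is the algebraic
number of crossings of any one strand with $C$. This defines $s$ and gives
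the formula for $eK_ie^{-1}$. A full translation $z$ crossing each curve once
has $s(z)=r$. It remains to show that $e\in K$, assuming $s(e)=0$ in the case
of the torus.

Group the curves of $C$ into families which are parallel in $\Sigma$. Since
$h_1$ is isotopic to the identity, it preserves each family with its
coorientation. If $\Sigma$ is not the torus, the coorientation orders each
family linearly, so $h_1$ preserves every curve and its two sides. On the
torus this follows from $s(e)=0$.

Ignore $Q$ for the moment. On each component of $\Int\Sigma\setminus C$, the
map $h_1$ induces the trivial mapping class. This is clear for annuli, and
for the other components it holds because cutting defines a homomorphism on
isotopy classes \cite[Proposition 3.20]{FM12}. So $h_1$ can be deformed,
preserving $C$, to a product of Dehn twists parallel to the curves of $C$.
Spinning a curve of $C$ moves a twist from one side of it to the other, so
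we can collect the twists of each family on one curve. Twists parallel to
$\partial\Sigma$ are undone by spinning the ends. The remaining exponents
vanish, because $h_1$ is isotopic to the identity.

We have found an isotopy from the identity to $h_1$ which preserves $C$.
It traces a braid in $K$ which differs from $e$ by an element of $L$.
Finally, $L\le K$ if $\Sigma$ is not the torus. On the torus,
$L\cap\ker s$ consists of translations parallel to $C$, and these lie in $K$.
\end{proof}

The second lemma is the usual decomposition into tubular and interior braids;
see \cite{Gon03,GW04} for the disk.

\begin{lemma}\label{lem:tubes}
Let $X_1,\ldots,X_r$ be disjoint disks in $\Int\Sigma$ whose interiors cover
$Q$, with $n_i=|Q\cap X_i|\ge1$. Let $E\le B(\Sigma,Q)$ be the stabilizer of
the isotopy class of $\bigcup\partial X_i$, and let $Q_0$ consist of one
point from each disk.
\begin{itemize}
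\item[(i)] Shrinking the disks to points defines a homomorphism
$E\to B(\Sigma,Q_0)$, $e\mapsto e_0$, with kernel $K$. Its image $E_0$
consists of the braids whose permutations preserve the function
$i\mapsto n_i$. Writing $e(i)$ for the action of $e_0$ on the indices,
we have $eK_ie^{-1}=K_{e(i)}$.
\item[(ii)] If $r=1$, then every element of $E$ acts on $K$ by an inner
automorphism.
\item[(iii)] If $\Sigma$ is flat, then
$E\cong(\prod_iB_{n_i})\rtimes E_0$, where $E_0$ permutes the factors.
Thus $e\in E$ has coordinates $e_0\in E_0$ and $e_i\in B_{n_i}$
$(1\le i\le r)$, with $(ef)_i=e_{f(i)}f_i$ for $i\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the disks small and round for a Riemannian metric. An isotopy of
embedded disks can be deformed so that they stay small and round. Hence $E$
is the image of the fundamental group of the space of $r$ disjoint small
round disks carrying $n_1,\ldots,n_r$ points. Up to homotopy, this space is a
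bundle over the space of $r$ points with weights $n_i$, with fiber
$\prod_i\Conf_{n_i}(X_i)$. The motion of the centers is determined by the
braid, as one sees by keeping one strand in each tube. The homotopy sequence
of the bundle now gives (i).

Let $r=1$. Since $\Sigma$ is oriented, the disk can be carried rigidly along
any loop so that it returns by the identity. The resulting braid commutes
with $K$, which gives (ii). If $\Sigma$ is flat, we can take disks with the
same $n_i$ to be translates of each other, together with their points, and
move all disks by translations. This gives the splitting in (iii).
\end{proof}

\subsection{Admissible pairs and the Klein bottle group}

\begin{lemma}\label{lem:adm}
Let $(\Gamma,\Lambda)$ be admissible.
\begin{itemize}
\item[(i)] If $\Lambda\le\Lambda'\le\Gamma$, then $(\Gamma,\Lambda')$ is
admissible.
\item[(ii)] If $\Gamma_0$ is normal of finite index in $\Gamma$, then
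$(\Gamma_0,\Lambda\cap\Gamma_0)$ is admissible.
\item[(iii)] Every finite orbit of $\Gamma$ contains a point $i$, with
stabilizer $\Gamma_i$, such that $(\Gamma_i,\Lambda\cap\Gamma_i)$ is
admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Finite index subgroups of Klein-free groups are Klein-free, so we may assume
that $[\Gamma:\Lambda]$ is odd. The indices in (i) and (ii) divide
$[\Gamma:\Lambda]$. For (iii), take any point $j$ of the orbit. The group
$\Gamma_j$ has an orbit of odd size on $\Gamma/\Lambda$, say that of
$g\Lambda$. Then $[\Gamma_j:\Gamma_j\cap g\Lambda g^{-1}]$ is odd, and we
take $i=g^{-1}j$.
\end{proof}

\begin{lemma}\label{lem:klein}
Let $G$ be a non-abelian torsion-free group with a finitely generated abelian
subgroup $A$ of index two. Then $G$ maps onto $\Kb$.
\end{lemma}

\begin{proof}
Write $A$ additively. Choose $t\in G\setminus A$, let $\iota\ne1$ be the
involution of $A$ given by conjugation by $t$, and let $A^\iota$ be its fixed
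subgroup. Then $c=t^2$ lies in $A^\iota$. It does not lie in $(1+\iota)A$,
because $(at)^2=a+\iota a+c$ is never zero. Since
$2A^\iota\subset(1+\iota)A$ and $A^\iota$ is free abelian, there is a
homomorphism $\lambda\colon A^\iota\to\Z$ which is odd on $c$ and even on
$(1+\iota)A$. There is also a nonzero homomorphism $\mu\colon A\to\Z$ with
$\mu\iota=-\mu$. The assignment
$$
a\mapsto x^{\mu(a)}y^{\lambda(a+\iota a)},\qquad t\mapsto y^{\lambda(c)}
$$
respects the relations $tat^{-1}=\iota a$ and $t^2=c$. It defines a
homomorphism $G\to\Kb$ with non-abelian image. A covering surface of the
Klein bottle with non-abelian fundamental group is a Klein bottle, so the
image is isomorphic to $\Kb$.
\end{proof}

\section{From virtual conjugacy to conjugacy}

Say that a group $G$ \emph{has descent} if, for every admissible pair
$(\Gamma,\Lambda)$, any two homomorphisms $\Gamma\to G$ which are conjugate
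on $\Lambda$ are conjugate. To check this, it is enough to consider
homomorphisms which agree on $\Lambda$.

We prove that $B(\Sigma,Q)$ has descent by cutting along the canonical
reduction system of the common image of $\Lambda$. Lemma~\ref{lem:same}
applies whenever the two homomorphisms move the resulting pieces in the same
way. This is automatic for non-contractible curves. For curves bounding
disks it is a condition on the tubular homomorphisms, which
Lemma~\ref{lem:pA} verifies when their images contain a pseudo-Anosov braid.
That is the step which requires admissibility. When the tubular images are
periodic, the tubes have to be matched first, and this is done in
Lemma~\ref{lem:match}. The division into cases follows the treatment of a
single braid in \cite{Gon03}.

Our first lemma is a non-abelian form of Shapiro's lemma. For cyclic $\Gamma$
it amounts to the construction of a conjugator along an orbit of tubes in
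\cite[Section 3]{Gon03} and \cite[Lemma 3.4]{LL10}.

\begin{lemma}\label{lem:assemble}
Let $K=\prod_{i\in I}K_i$ be a normal subgroup of a group $E$, with $I$
finite. Suppose that $E/K$ acts on $I$ and $eK_ie^{-1}=K_{e(i)}$. Let
$\varphi,\psi\colon\Gamma\to E$ agree modulo $K$. Suppose that every
$\Gamma$-orbit contains an index $i$ for which there is $a_i\in K_i$ with
$$
\psi(g)a_i\varphi(g)^{-1}a_i^{-1}\in\prod_{j\ne i}K_j
\qquad\text{for all }g\in\Gamma_i.
$$
Then $\varphi$ and $\psi$ are conjugate by an element of $K$.
\end{lemma}

\begin{proof}
The formula $g\cdot a=\psi(g)a\varphi(g)^{-1}$ defines an action of $\Gamma$
on the set $K$, and we need a fixed point. The coordinate of $g\cdot a$ with
index $gi$ depends only on $g$ and on the $i$-th coordinate of $a$. Hence
$\Gamma$ acts on the disjoint union $\bigsqcup_iK_i$, and fixed points in $K$
are the equivariant sections of $\bigsqcup_iK_i\to I$. The hypothesis says
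that $\Gamma_i$ fixes $a_i$. So $gi\mapsto g\cdot a_i$ is a well-defined
equivariant section over the orbit of $i$.
\end{proof}

\begin{lemma}\label{lem:same}
Let $E$ and $K$ be as in Lemma~\ref{lem:cut} or Lemma~\ref{lem:tubes}, and
suppose that every $K_i$ has descent. Let $(\Gamma,\Lambda)$ be admissible.
If $\varphi,\psi\colon\Gamma\to E$ agree on $\Lambda$ and agree modulo $K$,
then they are conjugate.
\end{lemma}

\begin{proof}
In each orbit choose $i$ as in Lemma~\ref{lem:adm}(iii). We construct the
element $a_i$ required by Lemma~\ref{lem:assemble}.

In the setting of Lemma~\ref{lem:cut}, the stabilizer of $i$ in $E$ is $K$ or
$K\times\langle z\rangle$. Let $p$ be its projection to $K_i$. The
homomorphisms $p\varphi,p\psi\colon\Gamma_i\to K_i$ agree on
$\Lambda\cap\Gamma_i$, so descent provides $a_i$.

In the setting of Lemma~\ref{lem:tubes}, let $p$ forget the strands outside
the $i$-th tube. It maps the stabilizer of $i$ to the group $E'$ associated
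with the single disk $X_i$ and the configuration $Q\cap X_i$. It is the
identity on $K_i$ and kills the other factors. So it suffices to conjugate
$p\varphi$ to $p\psi$ on $\Gamma_i$ by an element of $K_i$. Both induce the
same homomorphism
$$
\theta\colon\Gamma_i\to E'/K_i=\pi_1(\Sigma).
$$
Let $Z$ be the centralizer of $K_i$ in $E'$. By Lemma~\ref{lem:tubes}(ii),
$Z$ maps onto $\pi_1(\Sigma)$.

Suppose first that $\theta$ lifts to a homomorphism
$\hat\theta\colon\Gamma_i\to Z$. Then
$$
g\mapsto p\varphi(g)\hat\theta(g)^{-1}
\qquad\text{and}\qquad
g\mapsto p\psi(g)\hat\theta(g)^{-1}
$$
are homomorphisms $\Gamma_i\to K_i$ which agree on $\Lambda\cap\Gamma_i$.
They are conjugate by some $a_i\in K_i$. Since $a_i$ commutes with $Z$, it
conjugates $p\varphi$ to $p\psi$.

It remains to arrange a lift. If $[\Gamma_i:\Lambda\cap\Gamma_i]$ is odd,
replace $\Gamma_i$ by the fiber product $\Gamma_i\times_{\pi_1(\Sigma)}Z$,
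and replace $\Lambda\cap\Gamma_i$ by its preimage. The new group maps onto
$\Gamma_i$, the index is unchanged, and the second projection is a lift.

Otherwise $\Gamma_i$ is Klein-free. A non-abelian subgroup of $\pi_1(\Sigma)$
is free or is a closed orientable surface group. It maps onto the free group
of rank two, and hence onto $\Kb$. Thus $\theta(\Gamma_i)$ is abelian.
If $\Sigma$ is not the torus, it is trivial or infinite cyclic, so $\theta$
lifts. If $\Sigma$ is the torus, the full translations lift all of
$\pi_1(\Sigma)$ to $Z$.
\end{proof}

\begin{lemma}\label{lem:pA}
Let $(\Gamma,\Lambda)$ be admissible, and let
$\varphi,\psi\colon\Gamma\to B(\Sigma,Q)$ agree on $\Lambda$. If
$\varphi(\Lambda)$ contains a pseudo-Anosov braid, then $\varphi=\psi$.
\end{lemma}

\begin{proof}
Let $N\le\Lambda$ be a normal subgroup of finite index in $\Gamma$. Then
$\varphi(N)$ contains a pseudo-Anosov braid $f$. Let $Z$ be the centralizer
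of $\varphi(N)$. By Lemma~\ref{lem:cent}, $Z$ is free abelian and $Z/L$ has
rank at most one.

Conjugation by $\varphi(\Gamma)$ defines an action of the finite group
$\Gamma/N$ on $Z$ which fixes $L$ pointwise. A finite group of automorphisms
of a rational vector space which fixes a subspace of codimension at most one
pointwise has order at most two. Hence the kernel $\Gamma^+$ of the action of
$\Gamma$ has index at most two.

For $g\in\Gamma$ and $h\in N$, both $\varphi(g)$ and $\psi(g)$ conjugate
$\varphi(h)$ to $\varphi(ghg^{-1})$. Therefore
$u(g)=\psi(g)\varphi(g)^{-1}$ lies in $Z$. From
$$
u(gg')=u(g)\cdot\varphi(g)u(g')\varphi(g)^{-1}
$$
we see that $u$ is a homomorphism on $\Gamma^+$. It kills $N$ and $Z$ is
torsion-free, so it is trivial on $\Gamma^+$. Thus $\varphi$ and $\psi$ agree
on $\Lambda\Gamma^+$. If $[\Gamma:\Lambda]$ is odd, this subgroup is $\Gamma$.

To finish, we show that $\Gamma^+=\Gamma$ when $\Gamma$ is Klein-free.
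Suppose not, and let $t=\varphi(g)$ with $g\notin\Gamma^+$. Then
$twt^{-1}=w^{-1}$ for some $w\ne1$ in $Z$. A nonzero power of $w$ lies in
$\langle f\rangle L$, and this power is not central. Hence $w$ is
pseudo-Anosov. The group $A=\varphi(\Gamma^+)$ centralizes $w$, so it is
finitely generated and abelian by Lemma~\ref{lem:cent}. It does not contain
$t$, so it has index two in $\varphi(\Gamma)$. Moreover, $t$ does not commute
with $f$, because the centralizer of $f$ is abelian and contains $w$.
By Lemma~\ref{lem:klein}, $\varphi(\Gamma)$ maps onto $\Kb$, a contradiction.
\end{proof}

For a homomorphism $\varphi$ into the group $E$ of Lemma~\ref{lem:tubes}, we
write $\varphi_0(g)=\varphi(g)_0$ and call $\varphi_0$ its
\emph{tubular homomorphism}.

\begin{lemma}\label{lem:match}
Let $E$ be as in Lemma~\ref{lem:tubes}, with $r\ge2$ if $\Sigma$ is a disk,
and suppose that every $B_{n_i}$ has descent. Let $(\Gamma,\Lambda)$ be
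admissible, and let $\varphi,\psi\colon\Gamma\to E$ agree on $\Lambda$.
If $\varphi_0(\Lambda)$ is periodic, then $\varphi$ and $\psi$ are conjugate.
\end{lemma}

\begin{proof}
The groups $\varphi_0(\Gamma)$ and $\psi_0(\Gamma)$ are also periodic.
If $\chi(\Sigma)<0$, they are finite, hence trivial, and
Lemma~\ref{lem:same} applies. Assume that $\Sigma$ is flat. The homomorphisms
$\tau\varphi_0$ and $\tau\psi_0$ agree on $\Lambda$, so they are equal, $V$
being torsion-free abelian. Let $F=\Gamma/\Gamma_0$ be given by
Lemma~\ref{lem:per}. If $F$ is trivial, then $\varphi_0=\psi_0$ and
Lemma~\ref{lem:same} applies again. So let $|F|\ge2$.

We have two actions of $F$ on $I=\{1,\ldots,r\}$, one from $\varphi$ and one
from $\psi$. By Lemma~\ref{lem:per}(i) there are two possibilities. Either
$r\equiv0\pmod{|F|}$ and both actions are free, or $r\equiv1\pmod{|F|}$ and
each is free off a single fixed index. In the second case, call these indices
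$c$ for $\varphi$ and $c'$ for $\psi$. Using Lemma~\ref{lem:tubes}(iii), put
$\varphi_i(g)=\varphi(g)_i$ for $i\in I$. This is a homomorphism to $B_{n_i}$
on the stabilizer of $i$ for the first action. Define $\psi_i$ in the same way.

\smallskip\noindent\emph{Step 1. The type of a tube.}
Let $\mathcal T$ be the disjoint union, over $m\ge1$, of the sets of
conjugacy classes of homomorphisms $\Gamma_0\to B_m$. The group $F$ acts on
$\mathcal T$ by $(g\eta)(h)=\eta(g^{-1}hg)$. The restrictions of $\varphi_i$
and $\psi_i$ to $\Gamma_0$ agree on $\Lambda\cap\Gamma_0$. By
Lemma~\ref{lem:adm}(ii) and descent, they define the same element
$T(i)\in\mathcal T$. For $g\in\Gamma$ and $h\in\Gamma_0$, the product rule
gives
$$
\varphi_{\varphi(g)(i)}(ghg^{-1})
=\varphi_i(g)\,\varphi_i(h)\,\varphi_i(g)^{-1},
$$
and likewise for $\psi$. Hence $T\colon I\to\mathcal T$ is equivariant for
both actions on $I$.

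\smallskip\noindent\emph{Step 2. Matching the tubes.}
We find a permutation $\pi$ of $I$ which carries the first action to the
second and satisfies $T\pi=T$. Let $O$ be an $F$-orbit in $\mathcal T$.
If there are fixed indices, then $|T^{-1}(O)|$ is congruent modulo $|F|$ to
$1$ if $T(c)\in O$, and to $0$ otherwise. The same holds with $c'$ in place
of $c$. Since $T(c)$ is fixed by $F$, it follows that $T(c)=T(c')$.
We put $\pi(c)=c'$.

Whether or not there are fixed indices, the rest of $T^{-1}(O)$ now splits
into the same number of free orbits for the two actions. Fix $o\in O$. Each
of these free orbits maps onto $O$, so we can choose in it an index of type
$o$. Match the chosen indices for the two actions bijectively, and extend
equivariantly. This defines $\pi$.

\smallskip\noindent\emph{Step 3. The fixed tubes.}
If there are fixed indices, we claim that $\varphi_c$ and $\psi_{c'}$ are
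conjugate on all of $\Gamma$. Suppose that $\Lambda\le\Gamma_0$. Then
$(\Gamma,\Gamma_0)$ is admissible by Lemma~\ref{lem:adm}(i), and the claim
follows from $T(c)=T(c')$ by descent. Otherwise, take
$g\in\Lambda\setminus\Gamma_0$. The only index fixed by $\varphi(g)$ is $c$,
and the only one fixed by $\psi(g)$ is $c'$. As $\varphi(g)=\psi(g)$, we get
$c=c'$. Then $\varphi_c$ and $\psi_c$ agree on $\Lambda$, and descent gives
the claim.

\smallskip\noindent\emph{Step 4. The conjugator.}
By Lemma~\ref{lem:per}(ii), some braid $b_0$ inducing $\pi$ conjugates
$\varphi_0$ to $\psi_0$. The type $T(i)$ determines $n_i$, so $b_0\in E_0$.
Let $b\in E$ be its lift with trivial interior coordinates, and put
$\varphi'=b\varphi b^{-1}$. Then $\varphi'_0=\psi_0$ and
$\varphi'_{\pi(i)}=\varphi_i$. If $j$ lies in a free orbit for $\psi$, its
stabilizer is $\Gamma_0$, and $\varphi'_j$ is conjugate to $\psi_j$ on
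$\Gamma_0$ because $T\pi=T$. If $j=c'$, they are conjugate on $\Gamma$ by
Step~3. Lemma~\ref{lem:assemble} shows that $\varphi'$ is conjugate to $\psi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Trivial groups have descent, so we may assume that $\chi(S)<0$ and
$Q\ne\emptyset$. We use induction on the maximal number of components of a
multicurve in $S$. This number is smaller for any subsurface obtained by
cutting $S$ along a nonempty multicurve.

Let $(\Gamma,\Lambda)$ be admissible, and let
$\varphi,\psi\colon\Gamma\to B(\Sigma,Q)$ agree on $\Lambda$. By (R1),
$$
\CRS(\varphi(\Gamma))=\CRS(\varphi(\Lambda))=\CRS(\psi(\Gamma)).
$$
Denote this multicurve by $\CRS$. Both $\varphi(\Gamma)$ and $\psi(\Gamma)$
preserve it.

Suppose that some curves of $\CRS$ are not contractible in $\Sigma$, and let
$C$ consist of all such curves. Then $\varphi$ and $\psi$ take values in the
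group $E$ of Lemma~\ref{lem:cut}. The quotient $E/K$ embeds in $\Z$, so two
homomorphisms to it which agree on $\Lambda$ are equal. Each $K_i$ has
descent by induction. By Lemma~\ref{lem:same}, $\varphi$ and $\psi$ are
conjugate.

In the remaining case, which includes $\CRS=\emptyset$, every curve of $\CRS$
bounds a disk in $\Sigma$. This disk is unique because $\Sigma$ is not the
sphere. Let $X_1,\ldots,X_r$ be the maximal disks obtained in this way,
together with a small disk around each point of $Q$ outside them.
If $\Sigma$ is a disk, then $r\ge2$, since no essential curve surrounds all
of $Q$. Both homomorphisms take values in the group $E$ of
Lemma~\ref{lem:tubes}. Each $K_i\cong B_{n_i}$ is trivial or has descent by
induction.

The component of $S\setminus\CRS$ outside the disks is identified with
$\Int\Sigma\setminus Q_0$, and an element of $E$ acts on it as its tubular
braid does. By (R2), the group $\varphi_0(\Lambda)$ either contains a
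pseudo-Anosov braid or is periodic. In the first case $\varphi_0=\psi_0$ by
Lemma~\ref{lem:pA}, and Lemma~\ref{lem:same} shows that $\varphi$ and $\psi$
are conjugate. In the second case they are conjugate by
Lemma~\ref{lem:match}.
\end{proof}

\begin{thebibliography}{KMMY25}

\bibitem[BP09]{BP09}
C.~Bonatti and L.~Paris, \emph{Roots in the mapping class groups},
Proc. London Math. Soc. \textbf{98} (2009), 471--503.

\bibitem[FN62]{FN62}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces},
Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[Gon02]{Gon02}
J.~Gonz\'alez-Meneses, \emph{Ordering pure braid groups on compact, connected
surfaces}, Pacific J. Math. \textbf{203} (2002), 369--378.

\bibitem[Gon03]{Gon03}
J.~Gonz\'alez-Meneses, \emph{The $n$th root of a braid is unique up to
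conjugacy}, Algebr. Geom. Topol. \textbf{3} (2003), 1103--1118.

\bibitem[GW04]{GW04}
J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer
of a braid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 729--757.

\bibitem[Gra73]{Gra73}
A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une
surface compacte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 53--66.

\bibitem[Iva92]{Iva92}
N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ker83]{Ker83}
S.~P.~Kerckhoff, \emph{The Nielsen realization problem},
Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem[KMMY25]{KMMY25}
Y.~Kotorii, S.~Mahmoudi, E.~Matsumoto and K.~Yoshida, \emph{On the isotopies
of tangles in periodic $3$-manifolds using finite covers}, preprint, 2025.

\bibitem[LL10]{LL10}
E.-K.~Lee and S.-J.~Lee, \emph{Uniqueness of roots up to conjugacy for some
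affine and finite type Artin groups}, Math. Z. \textbf{265} (2010), 571--587;
arXiv:0711.0091.

\bibitem[McC82]{McC82}
J.~D.~McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping
classes}, preprint, 1982.

\bibitem[PR99]{PR99}
L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of surface braid groups},
Ann. Inst. Fourier \textbf{49} (1999), 417--472.

\end{thebibliography}

\end{document}
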